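\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Cross Correlation of Period-Different $m$-Sequences]
{A Short Proof of the Cross Correlation Distribution of Period-Different $m$-Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$m$-sequence, cross correlation, Kloosterman sum}

\begin{abstract}
Hu, Zeng, Li and Jiang determined the distribution of the cross correlation between an $m$-sequence of period $2^{2n}-1$ and the $d$-decimation of an $m$-sequence of period $2^n-1$, for every $d$ with $d(2^l+1)\equiv 2^i\pmod{2^n-1}$. In this paper their theorem is proved in full by a short elementary argument. One change of variables shows that each correlation value is $2^n-1-2^nN$, where $N$ is the number of solutions of an equation $z^{2^l}+z^{-1}=b$ in the smaller field. One double count then gives the frequencies. Quadratic forms, power moments of the correlation and Bluher's theorems are not used.
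\end{abstract}
\maketitle

\section{Introduction}

Spread spectrum systems tell their users apart by means of sequences with small mutual correlation, and many such sequences are built from $m$-sequences \cite{HKu}. The small Kasami family, for example, combines an $m$-sequence $\{s_t\}$ of period $2^m-1$, $m=2n$, with an $m$-sequence $\{u_t\}$ of period $2^n-1$.

Ness and Helleseth \cite{NH1} asked what happens to the cross correlation of this pair when $\{u_t\}$ is replaced by a decimation $\{u_{dt}\}$. They found two three-valued families \cite{NH1,NH2}. Helleseth, Kholosha and Ness \cite{HKN} placed both among the solutions of
\begin{equation}\label{d}
d(2^l+1)\equiv 2^i \pmod{2^n-1}
\end{equation}
with $n$ odd and $\gcd(l,n)=1$. Four-valued families followed in \cite{NH3,HKJ}. Hu, Zeng, Li and Jiang \cite{HZLJ} then obtained the distribution for all solutions of \eqref{d}; see also \cite{HKh} and the joint journal paper \cite{HHKZLJ}.

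The proof in \cite{HZLJ} regards the correlation as the character sum of a quadratic form on $\F_{2^m}$. The ranks of these forms are found by applying two theorems of Bluher \cite{B} over both $\F_{2^m}$ and $\F_{2^n}$. A rank does not determine the sum, so three power moments are also needed, the third of which requires solving a pair of equations over $\F_{2^m}$. The frequencies finally come from a linear system in five unknowns. The proof for the subfamily in \cite{HKJ} averages $2^{\gcd(l,n)}+1$ quadratic sums and studies their associated equations through recursively defined polynomials.

In this paper, we prove the theorem of \cite{HZLJ} from first principles. We move the correlation sum to $\F_{2^n}^*\times\F_{2^n}^*$, where a monomial substitution makes it linear in one variable. This evaluates the sum, including its sign, as a count of solutions of one equation, and the distribution of that count is found directly. We assume only basic facts on finite fields.

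Several ingredients are old, although all are proved here. Lemma \ref{transfer} is a form of the classical identity between Kloosterman sums and sums over elements of fixed norm in a quadratic extension \cite{DG,LW}. Turning a correlation into a root count by summing over a linear variable is Niho's method \cite{Niho}, and substitutions with exponent $2^l+1$ are used in \cite{HKN,HZLJ}. The numbers in Proposition \ref{count} are Bluher's \cite[Theorem 5.6]{B}. Sending one root to infinity to get an affine equation is standard, see \cite[Lemma 2.2]{DZ}; Yao et al.\ \cite{YWXLZ} combine it with a double count for a different family of decimations. Our contribution is the derivation of Proposition \ref{value}, which removes the need for ranks and moments, and the resulting short proof. Our comparisons are with the preprints \cite{HZLJ,HKJ}; the texts of \cite{HKh,HHKZLJ} were not available to us.

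The paper has the following plan. Section 2 expresses the cross correlation through the number of solutions of an equation over $\F_{2^n}$. Section 3 enumerates these numbers, and Section 4 reads off the distribution.

\section{Preliminaries on Cross Correlation and Character Sums}

Let $m=2n$, and let $\tr_1^m$ and $\tr_1^n$ be the absolute traces of $\F_{2^m}$ and $\F_{2^n}$. Fix a primitive element $\alpha$ of $\F_{2^m}$, so that $\beta=\alpha^{2^n+1}$ is primitive in $\F_{2^n}$. With $s_t=\tr_1^m(\alpha^t)$ and $u_t=\tr_1^n(\beta^t)$, the function to be studied is
$$C_d(\tau)=\sum_{t=0}^{2^m-2}(-1)^{s_t+u_{d(t+\tau)}},\qquad 0\le\tau\le 2^n-2.$$
The following notation is kept throughout.
\begin{itemize}
\item $d$ satisfies \eqref{d} for some integers $l,i\ge0$.
\item $k=\gcd(l,n)$, $q=2^k$ and $Q=2^l$. Euclid's algorithm gives $\gcd(Q-1,2^n-1)=q-1$.
\item $F=\F_{2^n}$, and $\bar x=x^{2^n}$ for $x\in\F_{2^m}$.
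\item $\chi(y)=(-1)^{\tr_1^n(y)}$ for $y\in F$. Thus $\chi(y^2)=\chi(y)$, and $\sum_{y\in F}\chi(cy)=0$ for $c\in F^*$.
\item $f(z)=z^Q+z^{-1}$ for $z\in F^*$, and $N(b)$ is the number of $z\in F^*$ with $f(z)=b$.
\end{itemize}
By \eqref{d}, both $d$ and $Q+1$ are prime to $2^n-1$. In particular, $y\mapsto y^{Q+1}$ permutes $F^*$.

Put $x=\alpha^t$ and $a=\beta^{d\tau}$. Since $\tr_1^m(x)=\tr_1^n(x+\bar x)$ and $\beta^t=x\bar x$, we have
\begin{equation}\label{sum}
C_d(\tau)=\sum_{x\in\F_{2^m}^*}\chi\bigl(x+\bar x+a(x\bar x)^d\bigr).
\end{equation}
The conjugate pair $x,\bar x$ can be traded for two free variables in $F^*$ at the cost of a sign.

\begin{lemma}\label{transfer}
With $a=\beta^{d\tau}$,
$$C_d(\tau)=-\sum_{v,w\in F^*}\chi\bigl(v+w+a(vw)^d\bigr).$$
\end{lemma}

\begin{proof}
Fix $e\in F$ and $p\in F^*$. Count the ways of writing $X^2+eX+p$ as $(X+x)(X+\bar x)$ with $x\in\F_{2^m}^*$, and as $(X+v)(X+w)$ with $(v,w)\in F^*\times F^*$. The two counts are $2$ and $0$ if the polynomial is irreducible over $F$. They are $0$ and $2$ if it has two distinct roots in $F$, and $1$ and $1$ if it has a double root. Their total is always $2$. Hence \eqref{sum} and the sum over $v,w$ add up to
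\[
2\sum_{p\in F^*}\chi(ap^d)\sum_{e\in F}\chi(e)=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{value}
Let $b\in F^*$ be the unique element with $b^{2^i}=a^Q$, where $a=\beta^{d\tau}$. Then
$$C_d(\tau)=2^n-1-2^nN(b).$$
\end{proposition}

\begin{proof}
In Lemma \ref{transfer} substitute
$$v=y^Q/z,\qquad w=yz,\qquad y,z\in F^*.$$
This is a bijection of $F^*\times F^*$, because $vw=y^{Q+1}$ determines $y$, and then $z=w/y$. By \eqref{d}, $(vw)^d=y^{2^i}$. As $\chi$ is unchanged by squaring its argument,
$$\chi(w)=\chi(y^Qz^Q),\qquad \chi(ay^{2^i})=\chi\bigl((by^Q)^{2^i}\bigr)=\chi(by^Q).$$
Therefore
$$C_d(\tau)=-\sum_{z\in F^*}\sum_{y\in F^*}\chi\bigl(y^Q(f(z)+b)\bigr).$$
The inner sum is $2^n-1$ when $f(z)=b$, and $-1$ otherwise. So the double sum is $2^nN(b)-(2^n-1)$.
\end{proof}

\section{Solutions of $f(z)=b$ and Their Enumeration}

Let $N_j$ be the number of $b\in F^*$ with $N(b)=j$. We find these numbers by asking how many other points share a fibre of $f$ with a given point.

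\begin{proposition}\label{count}
For every $b\in F^*$ we have $N(b)\in\{0,1,2,q+1\}$, and
\begin{align*}
N_0&=\frac{q(2^n+1)}{2(q+1)}, & N_1&=2^{n-k}-1,\\
N_2&=\frac{(q-2)(2^n-1)}{2(q-1)}, & N_{q+1}&=\frac{2^{n-k}-1}{q^2-1}.
\end{align*}
\end{proposition}

\begin{proof}
Fix $z\in F^*$ and put $c=z^{Q+1}$. Each other element of $F^*$ is $z+z/\lambda$ for exactly one $\lambda\in F\setminus\{0,1\}$, and
$$f(z+z/\lambda)+f(z)=\frac{z^Q}{\lambda^Q}+\frac{1}{z(\lambda+1)}.$$
This vanishes if and only if
\begin{equation}\label{affine}
\lambda^Q+c\lambda=c.
\end{equation}
Neither $0$ nor $1$ solves \eqref{affine}. Hence $z$ lies in a fibre of size $j+1$ exactly when \eqref{affine} has $j$ solutions in $F$. Let $A_j$ be the number of $c\in F^*$ for which this happens.

The left side of \eqref{affine} is additive in $\lambda$, and its nonzero roots are given by $\lambda^{Q-1}=c$. The map $\lambda\mapsto\lambda^{Q-1}$ sends $F^*$ in a $(q-1)$-to-one way onto a subgroup $H$ of order $h=(2^n-1)/(q-1)$. So \eqref{affine} has exactly one solution if $c\notin H$, and $0$ or $q$ solutions if $c\in H$. Moreover, each $\lambda\ne0,1$ solves \eqref{affine} for exactly one $c\in F^*$. Thus
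$$A_1=2^n-1-h,\qquad A_0+A_q=h,\qquad A_1+qA_q=2^n-2,$$
that is,
$$A_1=(q-2)h,\qquad A_q=\frac{h-1}{q}=\frac{2^{n-k}-1}{q-1},\qquad A_0=2^{n-k}.$$

Since $z\mapsto c$ permutes $F^*$, the nonempty fibres of $f$ have size $j+1$ with $j\in\{0,1,q\}$, and there are $A_j/(j+1)$ of each size. The fibre over $0$ is $\{1\}$, because $f(z)=0$ means $z^{Q+1}=1$. Discarding it leaves
$$N_1=A_0-1,\qquad N_2=A_1/2,\qquad N_{q+1}=A_q/(q+1),$$
which are the stated values. Finally, the fibres over the $2^n-1$ nonzero elements contain $2^n-2$ points in all, so $\sum_j(1-j)N_j=1$. This gives
\[
N_0=1+N_2+qN_{q+1}=1+\frac{(q-2)h}{2}+\frac{h-1}{q+1}=\frac{q(2^n+1)}{2(q+1)}.\qedhere
\]
\end{proof}

\section{Distribution of the Cross Correlation $C_d(\tau)$}

\begin{theorem}[{\cite[Theorem 1]{HZLJ}}]\label{main}
Let $d(2^l+1)\equiv2^i\pmod{2^n-1}$ and $k=\gcd(l,n)$. As $\tau$ runs from $0$ to $2^n-2$, the values of $C_d(\tau)$ are
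$$\renewcommand{\arraystretch}{1.6}
\left\{\begin{array}{ll}
-1, & 2^{n-k}-1\ \text{times},\\
-1+2^n, & \frac{(2^n+1)2^{k-1}}{2^k+1}\ \text{times},\\
-1-2^n, & \frac{(2^n-1)(2^{k-1}-1)}{2^k-1}\ \text{times},\\
-1-2^{n+k}, & \frac{2^{n-k}-1}{2^{2k}-1}\ \text{times}.
\end{array}\right.$$
\end{theorem}

\begin{proof}
Since $\gcd(d,2^n-1)=1$, the element $a=\beta^{d\tau}$ runs once through $F^*$, and so does the element $b$ of Proposition \ref{value}. By that proposition, $N(b)=1,0,2,q+1$ give the four listed values in order. Their frequencies $N_1,N_0,N_2,N_{q+1}$ are supplied by Proposition \ref{count}.
\end{proof}

\begin{remark}
Suppose $k<n$, as in \cite{HZLJ}. Then the first, second and fourth frequencies are positive, and the third vanishes only for $k=1$. So there are exactly three values when $k=1$ and exactly four when $k>1$. The proof also covers $k=n$. In that case $d$ is a power of $2$ modulo $2^n-1$, and only the Kasami values $-1\pm2^n$ can occur.
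\end{remark}

\begin{remark}
Proposition \ref{value} also says which shift has which value. Take the decimation $d=181$ for $m=20$ singled out in \cite{HZLJ}. Here $181\cdot17\equiv2^3\pmod{1023}$, so $l=4$, $i=3$, $k=2$ and $b=\beta^{362\tau}$. The correlation is $1023$, $-1$, $-1025$ or $-4097$ according as $z^{17}+bz+1$ has $0$, $1$, $2$ or $5$ roots in $\F_{2^{10}}$. These cases occur for $410$, $255$, $341$ and $17$ shifts, respectively.
\end{remark}

\section{Conclusion}

For every decimation satisfying \eqref{d}, the cross correlation has been evaluated as an affine function of the number of solutions of $z^{2^l}+z^{-1}=b$ in $\F_{2^n}$. Counting these solutions gives a self-contained proof of the theorem of Hu, Zeng, Li and Jiang, and explains why its frequencies coincide with Bluher's numbers. The conjecture in \cite{HZLJ} that, for $m\ge12$, no other decimation gives at most four values is not addressed here.

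\end{document}
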